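# A short proof of Gartland's differentiation theorem for thick families of geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gartland proved that a complete metric space with a thick family of geodesics contains a compact metric measure space with two properties. Lipschitz maps from it into Banach spaces with the Radon–Nikodým property are differentiable almost everywhere along a sequence of scales. On a set of positive measure, it has tangent cones along those scales that do not embed in $\mathbb R$. We give a short, self-contained proof of a slightly stronger statement. We build a binary tree of geodesics, one geodesic at a time, and apply Egorov's theorem and the density theorem on the Cantor set.

## 1. Introduction

### Definitions

A Banach space $B$ has the *Radon–Nikodým property* (RNP) if every Lipschitz map $[0,1]\to B$ is differentiable almost everywhere.

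Let $\Gamma$ be a nonempty family of geodesics from $p$ to $q$ in a metric space $(M,d)$. After rescaling $d$, these are isometric embeddings $[0,1]\to M$. We use the following condition, where $\alpha>0$ is fixed.

> **(T)** For every $\gamma\in\Gamma$ and $\delta>0$ there are $\tilde\gamma\in\Gamma$ and a subdivision $\mathcal P$ of $[0,1]$ into finitely many nondegenerate closed intervals of length at most $\delta$, such that $\gamma=\tilde\gamma$ at all their endpoints and
> $$\sum_{I\in\mathcal P}\ \max_{s\in I}d(\gamma(s),\tilde\gamma(s))\ge\alpha .$$

An *$\alpha$-thick family* in the sense of [G, Definition 2.1] satisfies (T). That definition asks that the endpoints can be made to include any prescribed finite set, and also that $\Gamma$ be closed under concatenation.

Put $\pi=d(p,\cdot)$. This function is $1$-Lipschitz, and $\pi(\gamma(t))=t$ for every geodesic $\gamma$ starting at $p$.

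Let $x\in X\subseteq M$ and $r_i\searrow0$. A map $f:X\to B$ is *differentiable at $x$ along $(r_i)$*, with respect to $\pi$, if there is $f'(x)\in B$ such that for every $R\ge1$,
$$\sup_{y\in X,\ d(x,y)\le Rr_i}\big\|f(y)-f(x)-(\pi(y)-\pi(x))f'(x)\big\|=o(r_i).$$

For a nonprincipal ultrafilter $\mathcal U$, the *tangent cone* $T_x^{r_i,\mathcal U}X$ is the ultralimit of the pointed spaces $(X,d/r_i,x)$. Its points are classes $[y_i]$ of sequences with $d(x,y_i)=O(r_i)$, and the distance from $[y_i]$ to $[z_i]$ is $\lim_{\mathcal U}d(y_i,z_i)/r_i$.

### The theorem

**Theorem.** *Let $M$ be a complete metric space containing a family of geodesics that satisfies* (T). *Then there exist*

- *a compact set $X\subseteq M$ with $\pi(X)=[0,1]$,*
- *a Borel probability measure $\mu$ with support $X$,*
- *a Borel set $S\subseteq X$ with $\mu(S)\ge\alpha/8$,*
- *scales $r_i(x)\searrow0$ for each $x\in X$,*

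*such that the following hold.*

**(a)** *For every $x\in S$ and every nonprincipal ultrafilter $\mathcal U$, the cone $T_x^{r_i(x),\mathcal U}X$ is a union of two geodesic lines and admits no continuous injection into $\mathbb R$.*

**(b)** *Every Lipschitz map from $X$ into a Banach space with the RNP is differentiable along $(r_i(x))$ at $\mu$-almost every $x\in X$.*

### Previous work

Cheeger [C] proved a Rademacher theorem for doubling spaces with a Poincaré inequality. Cheeger and Kleiner [CK] extended it to RNP targets and deduced non-embedding theorems. Ostrovskii [O1, O2] introduced thick families and showed that a Banach space fails the RNP exactly when it contains a bi-Lipschitz image of one. His non-embedding argument builds a divergent martingale from a given embedding and does not give a differentiation theorem.

Gartland's main theorem [G, Theorem 1.3] connects these two approaches. It is the theorem above for thick families, with $\mu(S)>0$, and with (a) replaced by non-embeddability in $\mathbb R$ for one suitably chosen ultrafilter $\mathcal U(x)$. I know of no proof other than the original one. The recent fragment-wise differentiation theorem for RNP targets [CES, Theorem 1.5] controls a map along curves, whereas (b) requires control on whole balls.

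The paper [G] also contains a separate construction inside non-RNP Banach spaces (its Theorem 1.6), which is not treated here.

### What is new

The main contribution is the proof. The argument in [G, §§3–7] uses:

- an inverse system of embedded graphs with uniformly Lipschitz retractions;
- boundedness of conditional expectations on spaces of Lipschitz functions, and a disintegration of the measure;
- vector-valued martingale convergence, to construct the derivative;
- local doubling estimates, a covering lemma and a maximal inequality adapted to the graphs.

None of these is needed below. Beyond basic measure theory, we use only differentiability of Lipschitz maps on an interval, Egorov's theorem, and Lebesgue's density theorem for coin tossing.

The reason is that we add just one geodesic at each step. At the scale of that step, $X$ looks like two geodesics that meet twice. If $f$ is nearly affine on each, the two affine maps nearly agree, and this is differentiability. The density theorem shows that $f$ is indeed nearly affine on both.

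The statement also improves slightly. Concatenation is not assumed, every ultrafilter works, and the tangent cones at points of $S$ are identified as unions of two lines.

Several ideas are borrowed. Rapidly decreasing scales, equal weights on the two sides of a loop, and the definition of $S$ as a limit superior come from [G]. Geodesics indexed by a binary tree appear in [O2]. Passing from derivatives along curves to a full derivative by Fubini's theorem and density points is a classical scheme; see [CPS, §5] for its use in Laakso space.

## 2. Two facts about geodesics

Write $|\cdot|$ for Lebesgue measure and put $c=\alpha/2$.

**Lemma 1.** *Let $\gamma,\tilde\gamma,\mathcal P$ be as in* (T), *and let $h(t)=d(\gamma(t),\tilde\gamma(t))$. Then $h\le|I|$ on each $I\in\mathcal P$, and the compact set*
$$F=\bigcup_{I\in\mathcal P}\{t\in I:h(t)\ge c|I|\}$$
*satisfies $|F|\ge c$.*

*Proof.* The function $h$ is $2$-Lipschitz and vanishes at the endpoints of $I$, so $h(t)\le2\operatorname{dist}(t,\partial I)\le|I|$ on $I$. Let $H_I=\max_Ih$. If $H_I>c|I|$, the interval of length $H_I-c|I|$ centred at a maximum point lies in $F\cap I$. Hence $|F|\ge\sum_I(H_I-c|I|)\ge\alpha-c=c$. ∎

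The next lemma says that a finite union of geodesics looks like a single geodesic near most of its points.

**Lemma 2.** *Fix a finite set $\Gamma_0\subseteq\Gamma$ and $\varepsilon>0$. Let $G(\rho)$ be the set of $t\in[0,1]$ such that, for all $\gamma,\sigma\in\Gamma_0$ and $s\in[0,1]$,*
$$d(\sigma(s),\gamma(t))<\rho\quad\Longrightarrow\quad d(\sigma(s),\gamma(s))\le\varepsilon|s-t|.$$
*Then $G(\rho)$ is compact, and $|G(\rho)|\to1$ as $\rho\searrow0$.*

*Proof.* Failure of the implication is an open condition on $t$, so $G(\rho)$ is compact. The sets $G(\rho)$ increase as $\rho$ decreases. It therefore suffices to find, for each pair $\gamma,\sigma$ and almost every $t$, one $\rho>0$ that works.

Let $t\in(0,1)$ be a point of differentiability of the Lipschitz function $h(s)=d(\sigma(s),\gamma(s))$.

If $h(t)>0$, then $\gamma(t)$ is not in the compact set $\sigma([0,1])$, because $\sigma(s)=\gamma(t)$ forces $s=t$. The implication is then vacuous for small $\rho$.

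If $h(t)=0$, then $h'(t)=0$ because $h\ge0$. So $h(s)\le\varepsilon|s-t|$ whenever $|s-t|<\rho$, for some $\rho>0$. This suffices, since $|s-t|\le d(\sigma(s),\gamma(t))$. ∎

## 3. The construction

### A tree of geodesics

Regard the positive integers as a binary tree with root $1$, in which the children of $k$ are $2k$ and $2k+1$. Pick any $\gamma_1\in\Gamma$ and put $m_0=1$.

At step $k\ge1$, the geodesics $\gamma_1,\dots,\gamma_{2k-1}$ and the number $m_{k-1}>0$ are known. By Lemma 2, choose
$$0<\delta_k\le\frac{m_{k-1}}{2k}$$
and a compact set $G_k\subseteq[0,1]$ with $|G_k|\ge1-c2^{-k}$ such that, for all $t\in G_k$, $s\in[0,1]$ and $i,j<2k$,
$$d(\gamma_j(s),\gamma_i(t))<k\delta_k\quad\Longrightarrow\quad d(\gamma_j(s),\gamma_i(s))\le\frac{|s-t|}{k}.\tag{1}$$

Apply (T) to $\gamma_k$ and $\delta_k$ to get $\tilde\gamma_k$ and $\mathcal P_k$. Put
$$\gamma_{2k}=\gamma_k,\qquad\gamma_{2k+1}=\tilde\gamma_k,\qquad m_k=\min_{I\in\mathcal P_k}|I|.$$
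Let $F_k$ be the set given by Lemma 1, and let $E_k=F_k\cap G_k$. Then $E_k$ is compact and $|E_k|\ge c/2$.

### The space and the measure

Let $\Omega\cong\{0,1\}^{\mathbb N}$ be the compact space of infinite branches starting at the root, with the fair coin-tossing measure $\mathbb P$. Write $k\in\omega$ if the branch $\omega$ passes through $k$, and let $\Omega_k$ be the set of such branches. For every $k$, each branch has a vertex in $\{k,\dots,2k-1\}$, namely its first vertex that is at least $k$.

By Lemma 1, the geodesics at both children of $j$ are uniformly within $\delta_j$ of $\gamma_j$. Also $\delta_{j+1}\le\delta_j/2$. Since $M$ is complete, the geodesics along a branch $\omega$ converge uniformly to a geodesic $\gamma_\omega$ starting at $p$. For all $s$ we have
$$d(\gamma_\omega(s),\gamma_j(s))\le2\delta_j\qquad(j\in\omega),\tag{2}$$
and in particular
$$d(\gamma_\omega(s),\gamma_j(s))\le m_k/k\qquad(j\in\omega,\ j>k).\tag{3}$$

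By (2), the map $\Phi(\omega,t)=\gamma_\omega(t)$ is continuous. Let $\lambda$ be the product of $\mathbb P$ and Lebesgue measure, and define
$$X=\Phi(\Omega\times[0,1]),\qquad\mu=\Phi_\#\lambda.$$
Then $X$ is compact, $\pi(X)=[0,1]$, and $\mu$ has support $X$. Each $\gamma_k$ lies in $X$, since it is the limit along the branch through $k,2k,4k,\dots$

### The set $S$

Let $S_k=\Phi(\Omega_{2k+1}\times E_k)$, a compact set. Let $S$ be the Borel set of points that lie in infinitely many $S_k$. For every $n\ge0$,
$$\mu\Big(\bigcup_{2^n\le k<2^{n+1}}S_k\Big)\ge\sum_{2^n\le k<2^{n+1}}\mathbb P(\Omega_{2k+1})\,|E_k|\ge2^n\cdot2^{-n-1}\cdot\frac c2=\frac\alpha8,$$
because the sets $\Omega_{2k+1}$ in the sum are disjoint. Since $S$ is the decreasing intersection of the sets $\bigcup_{k\ge2^n}S_k$, we get $\mu(S)\ge\alpha/8$.

### The scales

Let $x\in S_k$ and $t=\pi(x)$. Then $t\in E_k$, so $t$ is interior to a unique interval $I_k(x)\in\mathcal P_k$. Put $r_k(x)=|I_k(x)|$, so that $m_k\le r_k(x)\le\delta_k$. By (3) and Lemma 1,
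$$d(x,\gamma_{2k+1}(t))\le\frac{r_k(x)}k,\qquad c\,r_k(x)\le d(\gamma_{2k}(t),\gamma_{2k+1}(t))\le r_k(x).\tag{4}$$

For $x\in S$, the scales at $x$ are the numbers $r_k(x)$, where $k$ runs through the infinite set
$$K(x)=\{k:x\in S_k\}.$$
They decrease strictly to $0$, since $\delta_{k+1}<m_k$. We keep $K(x)$ as the index set rather than renumbering.

For $x\notin S$, the scales are $\rho_k=\sqrt k\,\delta_k$ for $k\ge1$. These also decrease strictly to $0$, since $\rho_{k+1}\le\delta_k/2$.

### The local picture

Near a point of $S_k$, the whole of $X$ is close to the two geodesics $\gamma_{2k}$ and $\gamma_{2k+1}$.

**Lemma 3.** *Let $x\in S_k$, $t=\pi(x)$ and $r=r_k(x)$.*

*(i) Let $0\le R<k-3$, and suppose that $y=\gamma_\eta(s)$, with $\eta\in\Omega$, satisfies $d(x,y)\le Rr$. Put $e=1$ if $2k+1\in\eta$, and $e=0$ otherwise. Then*
$$d(y,\gamma_{2k+e}(s))\le(R+1)r/k.$$

*(ii) If $k>\max(3,2/c)$, then every branch $\omega$ with $\gamma_\omega(t)=x$ passes through $2k+1$.*

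*Proof.* (i) If $\eta$ passes through $2k$ or $2k+1$, apply (3). Otherwise $\eta$ has a vertex $j$ with $k<j<2k$, and $d(y,\gamma_j(s))\le r/k$ by (3). By (4), $d(x,\gamma_k(t))\le2r$. Hence
$$d(\gamma_j(s),\gamma_k(t))\le(R+3)r<k\delta_k.$$
Since $t\in G_k$, (1) gives $d(\gamma_j(s),\gamma_k(s))\le|s-t|/k\le Rr/k$. The claim follows because $\gamma_k=\gamma_{2k}$.

(ii) Suppose $2k+1\notin\omega$. Part (i) with $y=x$ and $R=0$ gives $d(x,\gamma_{2k}(t))\le r/k$. Then (4) gives $cr\le2r/k$, a contradiction. ∎

## 4. Proof of (a)

Fix $x\in S$ and a nonprincipal ultrafilter $\mathcal U$ on $K(x)$. Let $Y$ be the tangent cone, and write $t=\pi(x)\in(0,1)$ and $r_k=r_k(x)$. By (4), the formulas
$$L_e(u)=\big[\gamma_{2k+e}(t+ur_k)\big]\qquad(e=0,1)$$
define two isometric embeddings $\mathbb R\to Y$. For each $u$, the terms are defined for all large $k$.

By Lemma 3(i), every $[y_k]\in Y$ equals $L_0(u)$ or $L_1(u)$, where $u=\lim_{\mathcal U}(\pi(y_k)-t)/r_k$. So $Y$ is the union of these two lines.

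Let $a=\lim_{\mathcal U}(\min I_k(x)-t)/r_k\in[-1,0]$. The geodesics $\gamma_{2k}$ and $\gamma_{2k+1}$ agree at both endpoints of $I_k(x)$, so
$$L_0(a)=L_1(a),\qquad L_0(a+1)=L_1(a+1).$$
On the other hand, $L_0(0)\notin L_1(\mathbb R)$. Indeed, its distance to $L_1(u)$ is at least $|u|$ because $\pi$ is $1$-Lipschitz, and its distance to $L_1(0)$ is at least $c$ by (4).

Suppose $g:Y\to\mathbb R$ is continuous and injective. Then $g\circ L_0$ and $g\circ L_1$ are monotone and agree at $a$ and $a+1$, so they map $[a,a+1]$ onto the same interval. Thus $g(L_0(0))=g(L_1(u))$ for some $u$, which contradicts injectivity. ∎

## 5. Proof of (b)

Let $B$ have the RNP, let $f:X\to B$ be Lipschitz, and put $f_\omega=f\circ\gamma_\omega$. Since $f(X)$ is compact, we may assume that $B$ is separable.

### Step 1. Good pairs

Let $D$ be the set of $(\omega,t)\in\Omega\times(0,1)$ at which $f_\omega'(t)$ exists. On $D$ put
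$$\varepsilon_n(\omega,t)=\sup_{s\in[0,1],\ 0<|s-t|<1/n}\frac{\|f_\omega(s)-f_\omega(t)-(s-t)f_\omega'(t)\|}{|s-t|}.$$
The set $D$ and the functions $\varepsilon_n$ are Borel, because $f\circ\Phi$ is continuous and it suffices to use rational increments. By the RNP and Fubini's theorem, $\lambda(D)=1$.

We have $\varepsilon_n\to0$ pointwise on $D$. By Egorov's theorem, almost all of $D$ is covered by countably many Borel sets $A\subseteq D$, on each of which $\varepsilon_n\to0$ uniformly.

For such a set $A$, let $A^t=\{\omega:(\omega,t)\in A\}$. Lebesgue's density theorem for coin tossing says that, for almost every $\omega\in A^t$,
$$\frac{\mathbb P(A^t\cap\Omega_k)}{\mathbb P(\Omega_k)}\to1\qquad\text{as }k\to\infty\text{ along }\omega.$$
These ratios are Borel in $t$, so by Fubini's theorem the convergence holds for almost every $(\omega,t)\in A$. Once the ratio exceeds $1/2$, the set $A^t$ meets $\Omega_{2k}$. Hence almost every $(\omega,t)\in A$ satisfies:
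$$\text{for all large }k\in\omega\text{ there is }\eta_k\in\Omega_{2k}\text{ with }(\eta_k,t)\in A.\tag{5}$$

Call $(\omega,t)$ *good* if it lies in one of the sets $A$, satisfies (5) for that set, and has $t\in G_k$ for all large $k$. The last condition holds almost everywhere by the Borel–Cantelli lemma, so almost every pair is good.

By inner regularity, the good pairs contain a $\sigma$-compact set of full $\lambda$-measure. Its image under $\Phi$ is a Borel set of full $\mu$-measure. It therefore suffices to fix a good pair $(\omega,t)$ and prove differentiability at $x=\gamma_\omega(t)$, with $f'(x)=f_\omega'(t)$.

Fix $R\ge1$, and put
$$\Lambda(s)=f(x)+(s-t)f_\omega'(t).$$

### Step 2. The case $x\in S$

Let $k\to\infty$ in $K(x)$, and write $r_k=r_k(x)$. By Lemma 3(ii), for large $k$ the branch $\omega$ passes through $2k+1$, and hence through $k$. Take $\eta_k$ from (5) and put
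$$\Lambda_k(s)=f_{\eta_k}(t)+(s-t)f_{\eta_k}'(t).$$

By (3), $\gamma_{2k+1}$ is uniformly within $r_k/k$ of $\gamma_\omega$, and $\gamma_{2k}$ is uniformly within $r_k/k$ of $\gamma_{\eta_k}$. Both $(\omega,t)$ and $(\eta_k,t)$ lie in $A$, where $\varepsilon_n\to0$ uniformly. Therefore
$$f(\gamma_{2k+1}(s))=\Lambda(s)+o(r_k),\qquad f(\gamma_{2k}(s))=\Lambda_k(s)+o(r_k),\tag{6}$$
uniformly for $|s-t|\le Rr_k$.

The two geodesics agree at the endpoints of $I_k(x)$. By (6), the affine map $\Lambda_k-\Lambda$ is $o(r_k)$ at these two points. Every $s$ with $|s-t|\le Rr_k$ is an affine combination of them, with coefficients of modulus at most $R+1$. So $\Lambda_k-\Lambda=o(r_k)$ uniformly on this range, and both estimates in (6) hold with $\Lambda$ on the right.

Now let $y\in X$ with $d(x,y)\le Rr_k$, and let $s=\pi(y)$. Then $|s-t|\le Rr_k$. For large $k$, Lemma 3(i) puts $y$ within $(R+1)r_k/k$ of $\gamma_{2k}(s)$ or $\gamma_{2k+1}(s)$. Hence
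$$f(y)=\Lambda(\pi(y))+o(r_k)$$
uniformly in $y$, as required.

### Step 3. The case $x\notin S$

Here the scales are $\rho_k=\sqrt k\,\delta_k$. Let $y=\gamma_\eta(s)$ with $d(x,y)\le R\rho_k$. Choose vertices $i\in\omega$ and $j\in\eta$ in $\{k,\dots,2k-1\}$. For large $k$ we have $t\in G_k$ and, by (2),
$$d(\gamma_j(s),\gamma_i(t))\le R\rho_k+4\delta_k<k\delta_k.$$
So (1) and (2) give
$$d(y,\gamma_\omega(s))\le4\delta_k+R\rho_k/k=o(\rho_k).$$
Therefore $f(y)=f_\omega(s)+o(\rho_k)=\Lambda(\pi(y))+o(\rho_k)$, uniformly in $y$. This completes the proof of the theorem. ∎

## 6. Complements

**Full measure.** Replacing $\mu$ by its normalized restriction to $S$ preserves (a) and (b). This gives Gartland's statement with $\mu(S)=1$. Step 3 is needed only to retain the fully supported measure.

**The derivative.** Testing on the points $\gamma_\omega(t+r_i(x))$ shows that $f'(x)$ is unique, and $f'(\gamma_\omega(t))=f_\omega'(t)$ at every good pair. By Lusin's theorem, almost all good pairs lie in countably many compact sets of good pairs on which $f_\omega'(t)$ is continuous. On each such set, $\Phi$ is a quotient map onto its image, so $f'$ is continuous on that image. Thus $f'$ is measurable, and $f\mapsto f'$ is a linear map into $L^\infty(\mu;B)$ with $\|f'\|_\infty\le\operatorname{Lip}(f)$.

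**The non-embedding application.** Gartland's application [G, Corollary 1.5] follows by his argument, which we include for completeness.

**Corollary.** *The space $X$ does not bi-Lipschitz embed into $\mathbb G\times B$ for any Carnot group $\mathbb G$ and any Banach space $B$ with the RNP.*

*Proof.* We use three standard facts about Carnot groups.

- The metric of $\mathbb G$ is proper and left-invariant, and the dilation $\Delta_\tau$ multiplies distances by $\tau$.
- The abelianization $\psi:\mathbb G\to\mathbb R^m$ is a Lipschitz homomorphism with $\psi\circ\Delta_\tau=\tau\psi$.
- Two Lipschitz curves in $\mathbb G$ coincide if they have the same composition with $\psi$ and agree at one time.

Suppose $(g,f):X\to\mathbb G\times B$ is bi-Lipschitz. By (b), choose $x\in S$ at which both $\psi\circ g$ and $f$ are differentiable. In the notation of Section 4, define Lipschitz curves
$$\sigma_e(u)=\lim_{\mathcal U}\Delta_{1/r_k}\Big(g(x)^{-1}g\big(\gamma_{2k+e}(t+ur_k)\big)\Big)\qquad(e=0,1).$$
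Both satisfy $\psi(\sigma_e(u))=u\,(\psi\circ g)'(x)$, and they agree at $u=a$. Hence $\sigma_0(0)=\sigma_1(0)$.

So the $g$-images of $\gamma_{2k}(t)$ and $\gamma_{2k+1}(t)$ are $o(r_k)$ apart along $\mathcal U$. Their $f$-images are also $o(r_k)$ apart, by differentiability. But the points themselves are at least $cr_k$ apart by (4), a contradiction. ∎
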